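\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
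\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\assoc}{assoc}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title[$N$-entire matrix Schr\"odinger operators]{Singular matrix
Schr\"odinger operators and $N$-entire operators with deficiency
indices $(d,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silva, Teschl and Toloza proved, under additional technical hypotheses, that
a scalar Schr\"odinger operator is $n$-entire exactly when its singular Weyl
function has fewer than $n$ negative squares, and exactly when the
$(n-1)$-th derivative of its Weyl solution is square integrable. We remove
these hypotheses and extend the theorem to all Hermitian $d\times d$
potentials for which the singular Weyl function exists. The number $n$ is
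replaced by $d$ partial indices. For $d\ge2$ the gauge must be localized at
the singular endpoint, and we show that the theorem is false otherwise. For
perturbed matrix Bessel operators, being $n$-entire is decided by the mean of
the angular momenta, and square integrability by the largest one.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a self-adjoint operator with separated boundary conditions
generated by
\begin{equation}\label{eq:tau}
\tau:=-\frac{d^2}{dx^2}+Q(x),\qquad -\infty\le a<x<b\le\infty,
\end{equation}
where $Q$ is a locally integrable Hermitian $d\times d$ matrix function. For
$d=1$, singular Weyl--Titchmarsh--Kodaira theory \cite{gz,kst} starts from
solutions $\Phi(z,x)$, $\Theta(z,x)$ of $\tau u=zu$ which are entire in $z$,
with $\Phi$ in the domain of $H$ near $a$. They exist precisely under
Hypothesis~\ref{hyp:gen} below. The singular Weyl function $M(z)$ is
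determined by requiring that the Weyl solution
\begin{equation}\label{eq:psi}
\Psi(z,x):=\Theta(z,x)+\Phi(z,x)M(z)
\end{equation}
lie in the domain of $H$ near $b$.

Silva, Teschl and Toloza \cite{stt} linked these objects with the $n$-entire
operators of \cite{st1}, which generalize Krein's entire operators
\cite{gg}. They view $H$ as an extension of a symmetric operator $A$ with
deficiency indices $(1,1)$. Their main result
\cite[Theorems~4.9 and 4.10]{stt} is the equivalence of three properties:
(a) $A$ is $n$-entire; (b) $M$ can be chosen in a generalized Nevanlinna
class $N^\infty_\kappa$ with $\kappa\le n-1$; (c)
$\partial_z^{n-1}\Psi(z,\cdot)$ is square integrable. Besides $d=1$ they make
three assumptions. Their Hypothesis~2 asks for an integrable majorant of
$\Phi\Psi$ and prescribes limits of Wronskians, their Hypothesis~3 says that
$b$ is limit circle, and their Hypothesis~4 postulates the inversion formula
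that leads from (b) to (c). These are verified for perturbed Bessel
operators with the help of \cite{kt}.

Much more is known in the scalar case. Woracek \cite{wor} characterized the
de Branges spaces with a zero-free $n$-associated function. Langer and
Woracek \cite{lw} related polynomial growth of the spectral measure of a
$2\times2$ canonical system to square integrability of iterated integrals,
and Kotani \cite{kot} treated strings. Piorkowski and Stanfill \cite{ps}
defined a regularization index for nonoscillatory endpoints with trace class
resolvent and computed $\kappa$ from it. All of this concerns deficiency
indices $(1,1)$, and the survey \cite{st2} explicitly leaves higher indices
aside. Weyl matrices of matrix Bessel operators are studied in \cite{bon},
but we know of no version of the above equivalence for $d\ge2$.

In this paper we prove one for every $d$, assuming only
Hypothesis~\ref{hyp:gen}. The endpoint $a$ carries \emph{partial indices}
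$1\le\nu_1\le\dots\le\nu_d\le\infty$. Theorems~\ref{thm:main} and
\ref{thm:sharp} show that they are the least degrees of a gauge localized at
$a$, that $\nu_j-1$ is the least order of a square integrable derivative of
the $j$-th column of $\Psi$, and that $\sum_j(\nu_j-1)$ is the least number
of negative squares of $M$. The last statement needs a normalization, since
already for $d=1$ one can always make $M$ a Herglotz function
\cite[Remark~2.7]{stt}. We use a growth condition on $\Psi(\cdot,x)$ and
prove that it can be met. For $d=1$ every $n$-entire operator has a localized
gauge, and we obtain the theorem of \cite{stt} without its three assumptions
(Corollary~\ref{cor:scalar}). This special case is close in spirit to
\cite{lw,wor}; our main concern is $d\ge2$.

For $d\ge2$ the localization cannot be dropped. Arbitrary gauges are still
described by $M$, now with the bound $\kappa\le d(n-1)$ in the semibounded
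case (Theorem~\ref{thm:global}), but (a) no longer implies (c). For
subcritical potentials of size $x^{-2}$ we find an explicit necessary and
sufficient condition for (a) (Theorem~\ref{thm:det}). For perturbed Bessel
operators with angular momenta $l_1\le\dots\le l_d$ the outcome is
\[
\text{(a)}\iff n>\frac{l_1+\dots+l_d}{2d}+\frac34,\qquad\quad
\text{(c)}\iff n>\frac{l_d}{2}+\frac34
\]
(Theorem~\ref{thm:bessel}). In general the gap is as large as possible: $A$
can be entire in Krein's sense while no derivative of a Weyl solution is
square integrable (Theorem~\ref{thm:example}). For arbitrary $Q$ we
characterize nonlocalized gauges only through $M$, not by an explicit
integral.

Section~\ref{sec:weyl} sets up singular Weyl theory for matrix potentials.
Section~\ref{sec:entire} introduces $n$-entire operators with deficiency
indices $(d,d)$ and describes their associated functions through $\Psi$. The
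main results are in Section~\ref{sec:main}.

\section{Singular Weyl--Titchmarsh--Kodaira theory for matrix potentials}
\label{sec:weyl}

We follow the scalar theory of \cite{gz,kst} and include the arguments
needed for matrices. Functions in $L^2(a,b)$ take values in $\C^d$, whose
standard basis is $e_1,\dots,e_d$. We write $Y^\#(z):=Y(z^*)^*$ and
$W(Y,Z):=Y^\#Z'-(Y^\#)'Z$. For $\bn=(n_1,\dots,n_d)$ put $|\bn|:=\sum n_j$.
The symbol $\asymp$ denotes two-sided bounds up to constants, also for
positive matrices.

For $c\in(a,b)$ let $A_c$ be the restriction of $H$ to the functions
vanishing on $(c,b)$. It is a closed symmetric operator in $L^2(a,c)$ with
deficiency indices $(d,d)$ and without eigenvalues. The domain of $A_c^*$
consists of the restrictions to $(a,c)$ of the functions in $\dom(H)$. Let
$H_c$ be the extension of $A_c$ with a Dirichlet condition at $c$. The
following is assumed throughout.

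\begin{hypothesis}\label{hyp:gen}
For some, and then for every, $c\in(a,b)$ the operator $H_c$ has compact
resolvent.
\end{hypothesis}

Equivalently, $A_c$ is regular, that is, $A_c-z$ is bounded below for every
$z\in\C$. Regularity is part of the definition of an $n$-entire operator.

\begin{lemma}\label{lem:system}
There are $d\times d$ matrix solutions $\Phi(z,x)$, $\Theta(z,x)$ of
$\tau u=zu$, entire in $z$, such that the columns of $\Phi(z,\cdot)$ are a
basis of $\ker(A_c^*-z)$ and are entire with values in $L^2(a,c)$, and
\begin{equation}\label{eq:wr}
W(\Phi,\Phi)=W(\Theta,\Theta)=0,\qquad W(\Theta,\Phi)=I.
\end{equation}
\end{lemma}

\begin{proof}
The operators $A_c^*-z$ are surjective and Fredholm, so their kernels form a
holomorphic vector bundle over $\C$. Such a bundle is trivial
\cite[Theorem~30.4]{for}, which gives $\Phi$. The boundary condition at $a$
gives $W(\Phi,\Phi)=0$. The $d\times d$ minors of the Cauchy data of $\Phi$
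at $c$ have no common zero, so these data have an entire left inverse. This
yields $\Theta_0$ with $W(\Theta_0,\Phi)=I$. Now take
$\Theta=\Theta_0-\frac12\Phi\,W(\Theta_0,\Theta_0)$.
\end{proof}

We call such a pair a \emph{system}. Put
$\hat f(z):=\int_a^b\Phi^\#(z,x)f(x)\,dx$ for $f\in L^2(a,b)$ vanishing near
$b$. If $f$ has compact support and $z\notin\sig(H)$, variation of constants
gives
\[
(H-z)^{-1}f(x)=\Theta(z,x)\int_a^x\Phi^\#f+\Phi(z,x)\int_x^b\Theta^\#f
+\Phi(z,x)v
\]
with $v\in\C^d$. When $\hat f(z)=0$, the sum of the first two terms is in
$\dom(H)$, so $v=0$. Hence $v=M(z)\hat f(z)$ for a matrix $M(z)$. This is the
singular Weyl function. It is holomorphic off $\sig(H)$, and $M^\#=M$. With
$\Psi$ as in \eqref{eq:psi}, the Green function is
$G(z,x,y)=\Psi(z,x)\Phi^\#(z,y)$ for $y\le x$. In particular,
\begin{equation}\label{eq:res}
(H-z)^{-1}g(x)=\Psi(z,x)\hat g(z),\qquad g\in L^2(a,c),\quad x>c.
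\end{equation}

For compactly supported $f,g$ the function
$\inner{g}{(H-z)^{-1}f}-\hat g^\#(z)M(z)\hat f(z)$ is entire, and the values
$\hat f(z)$ span $\C^d$ for each $z$. Hence there is a locally finite
nonnegative matrix measure $\rho$ such that, for every bounded open interval
$J$,
\begin{equation}\label{eq:rho}
M_J(z):=M(z)-\int_J\frac{d\rho(\lam)}{\lam-z}
\quad\text{extends holomorphically across }J.
\end{equation}
By Stone's formula $f\mapsto\hat f$ extends to an isometry
$U:L^2(a,b)\to L^2(\R,d\rho)$ which turns $H$ into multiplication by $\lam$.
It is onto, because its range is invariant under bounded Borel multipliers
and the $\hat f(\lam)$ span $\C^d$. We abbreviate
\[
L^2_n:=L^2\big(\R,(1+\lam^2)^{-n}d\rho\big).
\]

\begin{remark}\label{rem:change}
If $T(z)$ is an entire matrix function with zero-free determinant, then
$\Phi(T^\#)^{-1}$, $\Theta T$ is again a system. This change replaces
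$\hat f$, $\Psi$, $M$, $d\rho$ by $T^{-1}\hat f$, $\Psi T$, $T^\#MT$,
$T^*d\rho\,T$. If $E=E^\#$ is entire, we may also replace $\Theta$ by
$\Theta+\Phi E$. This replaces $M$ by $M-E$ and leaves $\Psi$ and $\rho$
unchanged.
\end{remark}

\begin{lemma}\label{lem:decay}
Given $a<c<c'<b$ there is $\gamma>0$ such that
\[
|\Psi(\I y,x)\hat g(\I y)|\le C_x\E^{-\gamma\sqrt{|y|}}\norm g,
\qquad g\in L^2(a,c),\quad x>c',\quad |y|\ge1.
\]
\end{lemma}

\begin{proof}
Point evaluations are bounded on $\dom(H)$, so $u=(H-\I y)^{-1}g$ satisfies
$|u(c)|+|u(c')|\le C\norm g$. On $[c,c']$ the equation $\tau u=\I yu$ has
fundamental solutions $\E^{\pm\I\sqrt{\I y}\,x}(I+o(1))$ as $|y|\to\infty$,
with the corresponding asymptotics of the derivatives. Hence
$|u|+|u'|\le C\E^{-\gamma\sqrt{|y|}}\norm g$ on the middle third of $[c,c']$.
Let $\chi$ be smooth, equal to $0$ to the left and $1$ to the right of that
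third. Then $\chi u=-(H-\I y)^{-1}(\chi''u+2\chi'u')$, and evaluation at $x$
gives the claim.
\end{proof}

The next lemma is the familiar construction of a minimal basis of a
polynomial module; compare \cite{forney}.

\begin{lemma}\label{lem:basis}
Let $\{0\}=V_0\subset V_1\subset\cdots$ be finite dimensional spaces of
entire $\C^d$-valued functions such that
\[
\{F\in V_n:F(w)=0\}=(z-w)V_{n-1},\qquad n\ge1,\quad w\in\C.
\]
Then there are $\nu_1\le\dots\le\nu_d$ in $\N\cup\{\infty\}$ and, for finite
$\nu_j$, functions $F_j\in V_{\nu_j}$ whose values are linearly independent
at every point, such that $V_n$ has the basis $z^kF_j$,
$0\le k\le n-\nu_j$.
\end{lemma}

\begin{proof}
The space $V_n(w)$ of values at $w$ has dimension
$r_n=\dim V_n-\dim V_{n-1}$ for every $w$, and $r_n\le r_{n+1}\le d$. Put
$\nu_j=\inf\{n:r_n\ge j\}$. Choose $F_j\in V_{\nu_j}$ so that
$F_1(0),\dots,F_{r_n}(0)$ is a basis of $V_n(0)$ for all $n$. Then
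$V_n=\lspan\{F_1,\dots,F_{r_n}\}\dotplus zV_{n-1}$, and induction gives the
basis. In particular $F_1(w),\dots,F_{r_n}(w)$ span $V_n(w)$, so they are
independent.
\end{proof}

A function satisfying \eqref{eq:rho} has no finite generalized poles of
nonpositive type. It thus belongs to $N_\kappa^\infty$ exactly when the
kernel $(M(z)-M(w)^*)/(z-w^*)$ has $\kappa$ negative squares on
$\C\setminus\R$. For $d=1$ the following is \cite[Theorem~4.3]{kst}.

\begin{theorem}\label{thm:nkap}
Let $M=M^\#$ be holomorphic on $\C\setminus\R$ and satisfy \eqref{eq:rho}.
\begin{enumerate}[(i)]
\item If $\bn\in\N^d$ and $e_j\in L^2_{n_j}$ for all $j$, there is an entire
$E=E^\#$ such that $M-E\in N^\infty_\kappa$ with $\kappa\le|\bn|-d$, and
$(M-E)_{jj}\in N^\infty_{\kappa_j}$ with $\kappa_j\le n_j-1$.
\item If $M\in N^\infty_\kappa$, there are $\bn\in\N^d$ with
$|\bn|-d\le\kappa$ and vector polynomials $p_j\in L^2_{n_j}$ such that
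$\det(p_1,\dots,p_d)$ is a nonzero constant.
\end{enumerate}
\end{theorem}

\begin{proof}
For $r(t)=\sum_lv_l/(t-z_l^*)$ with distinct nonreal $z_l$, put
\[
\mathfrak q_M[r]:=\sum_{k,l}v_k^*\frac{M(z_k)-M(z_l)^*}{z_k-z_l^*}v_l .
\]

(i) Let $D(z)=\diag((z-\I)^{n_j-1})$, let $m$ be a matrix Herglotz function
with measure $D^{-1}d\rho\,(D^*)^{-1}$, and put $M_0=DmD^\#$. Then $E=M-M_0$
is entire. Moreover,
\begin{multline*}
M_0(z)-M_0(\zeta)=D(z)\big(m(z)-m(\zeta)\big)D^\#(\zeta)\\
+D(z)m(z)\big(D^\#(z)-D^\#(\zeta)\big)
+\big(D(z)-D(\zeta)\big)m(\zeta)D^\#(\zeta).
\end{multline*}
The first term contributes a nonnegative form to $\mathfrak q_{M_0}$. The
other two contribute nothing if $\sum_l(z_l^*)^\beta e_j^*v_l=0$ for all $j$
and $0\le\beta\le n_j-2$. These are $|\bn|-d$ linear conditions. The same
argument applies to each diagonal entry.

(ii) Fix $z_1,\dots,z_n$. Choose $R>\max|z_l|$ with $\rho(\{\pm R\})=0$, and
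let $J=(-3R,3R)$. If all poles of $r$ lie in $|t|\le R$, then
\[
\mathfrak q_M[r]=\int_Jr^*d\rho\,r
+\frac1{2\pi\I}\oint_{|t|=2R}r^\#(t)M_J(t)r(t)\,dt .
\]
Apply this to $r(t)\,t^{2N}/(t^{2N}+R^{2N})$ and let $N\to\infty$. It follows
that $\mathfrak q_M[r]-\int_{-R}^Rr^*d\rho\,r$ has at most $\kappa$ negative
squares on the space of all $r=p/\prod_l(t-z_l^*)$ with $\deg p<n$. On a
subspace meeting $L^2(\R,d\rho)$ only in $0$, this form is negative definite
for large $R$, by Dini's theorem. Hence
$V_n:=\{p\in L^2_n:\deg p<n\}$ has dimension at least $nd-\kappa$.
Lemma~\ref{lem:basis} applies to these spaces. Its indices $n_j$ satisfy
$\sum_j\max(n-n_j+1,0)\ge nd-\kappa$ for all $n$. So they are finite,
$|\bn|-d\le\kappa$, and the lemma supplies the $p_j$.
\end{proof}

\section{$N$-entire operators and vector-valued de Branges spaces}
\label{sec:entire}

If $b$ is limit circle, that is, all solutions are square integrable near
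$b$, we also admit $c=b$ in the next definitions. Then $A=A_b$ is the closure
of the restriction of $H$ to functions vanishing near $b$, as in \cite{stt}.

Let $n_j\ge0$. We call $A_c$ \emph{$\bn$-entire} if there are polynomials
$\mu_j(z)$ of degree at most $n_j$, with coefficients in $L^2(a,c)$, such
that
\begin{equation}\label{eq:entire}
L^2(a,c)=\ran(A_c-z)\dotplus\lspan\{\mu_1(z),\dots,\mu_d(z)\},\qquad z\in\C.
\end{equation}
The $\mu_j$ form a \emph{gauge}. If all $n_j$ equal $n$, we say
\emph{$n$-entire}. For $d=1$ this is the notion of \cite{st1}, and for $n=0$
it is Krein's notion of an entire operator. We say that $H$ is
\emph{$\bn$-entire at $a$} if all $A_c$ are $\bn$-entire with gauges
satisfying $\mu_j^c(z)-\mu_j^{c'}(z)\in\ran(A_c-z)$ for $c'<c$. Thus, modulo
$\ran(A_c-z)$, one gauge can be moved into any neighborhood of $a$.

The de Branges space of $A_c$ is $\cB_c:=\{\hat f:f\in L^2(a,c)\}$ with the
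norm $\norm f$. Its $n$-associated functions and the diagonal of its
reproducing kernel are
\[
\assoc_n\cB_c:=\cB_c+z\cB_c+\dots+z^n\cB_c,\qquad
K_c(z):=\int_a^c\Phi(z^*,x)^*\Phi(z^*,x)\,dx .
\]
Note that
\begin{equation}\label{eq:K}
v^*K_c(z)^{-1}v=\min\{\norm f^2:f\in L^2(a,c),\ \hat f(z)=v\}.
\end{equation}

\begin{lemma}\label{lem:gauge}
\begin{enumerate}[(i)]
\item $A_c$ is $\bn$-entire if and only if there are
$F_j\in\assoc_{n_j}\cB_c$ with $\det(F_1,\dots,F_d)$ zero-free. $H$ is
$\bn$-entire at $a$ if and only if the $F_j$ can be taken independent of $c$.
\item If $F\in\assoc_n\cB_c$, $n\ge1$, and $F(w)=0$, then
$F/(z-w)\in\assoc_{n-1}\cB_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By regularity, $f\in\ran(A_c-w)$ if and only if $\hat f(w)=0$. This gives (i)
with $F_j(z)=\hat{\mu_j(z)}(z)$. For (ii) write $F=\hat f+(z-w)F_1$ with
$F_1\in\assoc_{n-1}\cB_c$. Then $f=(A_c-w)u$ for some $u$, and
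$F/(z-w)=\hat u+F_1$.
\end{proof}

We call a holomorphic function on $\C\setminus\R$ \emph{moderate} if its
entries are of bounded type in both half-planes and grow at most
polynomially as $z=\I y\to\pm\I\infty$. Polynomials and the functions
$z\mapsto(H-z)^{-1}f(x)$ are moderate. By a theorem of Krein, an entire
function of bounded type in both half-planes has exponential type equal to
the larger of its two mean types \cite[Lecture~16]{lev}. With the
Phragm\'en--Lindel\"of principle this shows that \emph{a moderate entire
function is a polynomial}. A system is called \emph{moderate on $(c,b)$} if
$\Psi(\cdot,x)$ is moderate for every $x\in(c,b)$.

Fix $n\ge0$ and $z_0\notin\sig(H)$. For $F\in L^2_n$, and for $p$ holomorphic
near $z_0$, put
\[
f_F:=U^{-1}\frac{F(\lam)}{(\lam-z_0)^n},\qquad
\psi_p(x):=\Res_{z=z_0}\frac{\Psi(z,x)p(z)}{(z-z_0)^n}.
\]
The next result replaces Hypotheses~2 and 4 of \cite{stt}. Its first part is
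an analogue of de Branges' test for associated functions
\cite[Theorem~26]{db}.

\begin{theorem}\label{thm:key}
Let $a<c<b$.
\begin{enumerate}[(i)]
\item An entire function $F$ belongs to $\assoc_n\cB_c$ if and only if
$F\in L^2_n$ and $\Psi(\cdot,x)F$ is moderate for every $x\in(c,b)$. In this
case $f_F=\psi_F$ on $(c,b)$, and $f_F=0$ only for $F=0$.
\item If $f\in L^2(a,b)$ equals $\psi_p$ on $(c,b)$, then $f=f_F$ for some
$F\in\assoc_n\cB_c$ with $F-p=O((z-z_0)^n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two conditions in (i) are necessary by \eqref{eq:res}. Suppose that $F$
satisfies them, and consider
\[
N(z,x):=\Psi(z,x)F(z)-(z-z_0)^n(H-z)^{-1}f_F(x),\qquad x\in(c,b).
\]
Given $\lam_0\in\sig(H)$, choose $g=(g_1,\dots,g_d)$ in $L^2(a,c)$ with
$\hat g(\lam_0)$ invertible. For $z\notin\sig(H)$ near $\lam_0$ we have, on
$(c,b)$,
\[
N(z,\cdot)=(H-z)^{-1}\big(g\,\hat g(z)^{-1}F(z)-(z-z_0)^nf_F\big).
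\]
The transform of the vector in parentheses is holomorphic in $(z,\lam)$ near
$(\lam_0,\lam_0)$ and vanishes for $\lam=z$. So the right-hand side extends
holomorphically to a neighborhood of $\lam_0$, with values in $\dom(H)$. Thus
$N(\cdot,x)$ is entire. Being moderate, it is a polynomial.

The Taylor coefficients $N_k(x)$ of $N$ at $z_0$ are continuous and satisfy
\begin{equation}\label{eq:rec}
(\tau-z_0)N_k=N_{k-1}-\delta_{kn}f_F,\qquad N_{-1}:=0.
\end{equation}
By Baire's theorem, the open intervals on which $N_k=0$ for all large $k$
have a dense union. On such an interval \eqref{eq:rec} gives $N_k=0$ for all
$k\ge n$, and by continuity this holds on $(c,b)$. Hence
$f_F=N_{n-1}=\psi_F$ there. If $f_F=0$, then all $N_k$ vanish, so $\Psi F=0$
and $F=0$.

For (ii), choose successively $g_0,\dots,g_{n-1}\in L^2(a,c)$ such that
$F_0=\sum_{k<n}(z-z_0)^k\hat g_k$ satisfies $F_0-p=O((z-z_0)^n)$. By what was
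just shown, $g_n:=f-f_{F_0}$ vanishes on $(c,b)$. Then
$F=F_0+(z-z_0)^n\hat g_n$ is as required.

Finally, let $F$ satisfy the two conditions in (i). By (ii), $f_F=f_{F_1}$
for some $F_1\in\assoc_n\cB_c$. Since $F-F_1$ satisfies the same conditions
and $f_{F-F_1}=0$, we get $F=F_1$.
\end{proof}

\section{Main results}
\label{sec:main}

Everything localized at $a$ is encoded in the spaces
\[
\cD_n:=\bigcap_{a<c<b}\assoc_n\cB_c .
\]
Their elements play the part of the supersingular vectors used for Bessel
operators in \cite{kl,kt}.

\begin{lemma}\label{lem:indices}
The map $F\mapsto f_F=\psi_F$ is a bijection of $\cD_n$ onto the space of
those $\psi_p$ which lie in $L^2(a,b)$. If $\psi_F=\psi_p$, then
$F-p=O((z-z_0)^n)$. The spaces $\cD_n$ satisfy the assumptions of
Lemma~\ref{lem:basis}.
\end{lemma}

\begin{proof}
The map is well defined and injective by Theorem~\ref{thm:key}(i). If
$\psi_p\in L^2(a,b)$, part (ii) gives for each $c$ a preimage in
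$\assoc_n\cB_c$ with $F-p=O((z-z_0)^n)$. It is independent of $c$ by the
uniqueness in part (i). In particular $\dim\cD_n\le nd$. The division
property is Lemma~\ref{lem:gauge}(ii).
\end{proof}

We call the numbers $\bnu=(\nu_1,\dots,\nu_d)$ attached to the $\cD_n$ by
Lemma~\ref{lem:basis} the \emph{partial indices} of the endpoint $a$.

\begin{remark}\label{rem:count}
Every solution of $(\tau-z_0)^nf=0$ is uniquely the residue at $z_0$ of
$(\Psi p+\Phi q)/(z-z_0)^n$ with polynomials $p,q$ of degree less than $n$.
The part with $\Phi$ is square integrable near $a$, and the part with $\Psi$
near $b$. So the solutions that are square integrable near $a$ form a space
of dimension
\begin{equation}\label{eq:count}
nd+\sum_j\max(n-\nu_j+1,0).
\end{equation}
Hence $\bnu$ depends only on $Q$ near $a$. The convexity of \eqref{eq:count}
in $n$ corresponds to Kauffman's rule for the deficiency indices of powers
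of scalar expressions \cite{kau}.
\end{remark}

Let $\psi_j^{(k)}(z,x)$ denote the $k$-th derivative in $z$ of the $j$-th
column of $\Psi(z,x)$.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp:gen} and let $1\le n_1\le\dots\le n_d$ be
integers. The following are equivalent:
\begin{enumerate}[(i)]
\item $H$ is $\bn$-entire at $a$.
\item There is a system, moderate on $(a,b)$, such that
$M\in N^\infty_\kappa$ with $\kappa\le|\bn|-d$ and
$M_{jj}\in N^\infty_{\kappa_j}$ with $\kappa_j\le n_j-1$ for all $j$.
\item There are a system and a point $z\notin\sig(H)$ such that
$\psi_j^{(n_j-1)}(z,\cdot)\in L^2(a,b)$ for all $j$.
\item $\nu_j\le n_j$ for all $j$.
\end{enumerate}
Every system as in (ii) satisfies (iii) for all $z\notin\sig(H)$.
\end{theorem}

\begin{proof}
(iv) $\Rightarrow$ (i). Apply Lemma~\ref{lem:gauge}(i) to the functions
$F_j\in\cD_{\nu_j}$ of Lemma~\ref{lem:basis}.

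(i) $\Rightarrow$ (ii). Change the system by $T=(F_1,\dots,F_d)$ as in
Remark~\ref{rem:change}, so that $e_j\in\cD_{n_j}$. By
Theorem~\ref{thm:key}(i) the new system is moderate on $(a,b)$ and
$e_j\in L^2_{n_j}$. Theorem~\ref{thm:nkap}(i) gives the choice of $\Theta$.

(ii) $\Rightarrow$ (iii). Theorem~\ref{thm:nkap}(ii), applied to the scalar
function $M_{jj}$, gives $e_j\in L^2_{n_j}$. So $e_j\in\cD_{n_j}$ by
Theorem~\ref{thm:key}(i). Lemma~\ref{lem:indices} now gives
$\psi_j^{(n_j-1)}(z_0,\cdot)\in L^2(a,b)$ for every $z_0\notin\sig(H)$.

(iii) $\Rightarrow$ (iv). By Lemma~\ref{lem:indices}, some function in
$\cD_{n_j}$ takes the value $e_j$ at $z$. Thus the values of $\cD_{n_j}$ at
$z$ include $e_1,\dots,e_j$, and so $\nu_j\le n_j$.
\end{proof}

All three bounds are attained by one system.

\begin{theorem}\label{thm:sharp}
If $\nu_d<\infty$, there is a system, moderate on $(a,b)$, such that
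$M\in N^\infty_{|\bnu|-d}$ and, for every $z\notin\sig(H)$,
\[
\psi_j^{(k)}(z,\cdot)\in L^2(a,b)\iff k\ge\nu_j-1 .
\]
Conversely, if a system is moderate on $(a,b)$ and $M\in N^\infty_\kappa$,
then $\nu_d<\infty$ and $\kappa\ge|\bnu|-d$.
\end{theorem}

\begin{proof}
For the converse, the polynomials $p_j$ of Theorem~\ref{thm:nkap}(ii) lie in
$\cD_{n_j}$ by Theorem~\ref{thm:key}(i). Hence $H$ is $\bn$-entire at $a$, and
$|\bnu|\le|\bn|\le\kappa+d$. For the direct part take the system of
Theorem~\ref{thm:main}(ii) with $\bn=\bnu$. By the converse,
$\kappa=|\bnu|-d$. Since $e_i\in\cD_{\nu_i}$, the values of $\cD_{k+1}$ at any
point are spanned by the $e_i$ with $\nu_i\le k+1$. Lemma~\ref{lem:indices}
gives the assertion on $\psi_j^{(k)}$.
\end{proof}

In the scalar case localization is automatic. Recall that the Cartwright
class consists of the entire functions of bounded type in both half-planes.

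\begin{corollary}\label{cor:scalar}
Let $d=1$ and $n\ge1$. Let $c\in(a,b)$, or $c=b$ if $b$ is limit circle. The
following are equivalent:
\begin{enumerate}[(i)]
\item $A_c$ is $n$-entire.
\item There is a system such that $\Phi(\cdot,x)$ is real and of Cartwright
class for all $x$, and $M\in N^\infty_\kappa$ with $\kappa\le n-1$.
\item $\partial_z^{n-1}\Psi(z,\cdot)\in L^2(a,b)$ for some system and some
$z\notin\sig(H)$.
\end{enumerate}
A system as in (ii) satisfies (iii) for all $z\notin\sig(H)$.
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii). Start with a real $\Phi$, which exists by
\cite[Lemma~2.1]{stt}, and let $F\in\assoc_n\cB_c$ be zero-free. If $H'$ is a
self-adjoint extension of $A_c$ and $z$ is nonreal, then $\Phi(z)$ is a scalar
multiple of $(H'-\I)(H'-z)^{-1}\Phi(\I)$. So quotients of functions in
$\assoc_n\cB_c$ are of bounded type in both half-planes. By Krein's theorem,
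$F^\#/F=\E^{2\I(\alpha z+\beta)}$ with real $\alpha,\beta$. Then
$F_0=\E^{\I(\alpha z+\beta)}F$ is real, zero-free and in $L^2_n$. For $g\ne0$
supported near $a$ we have
$\Psi(z,x)F(z)=(H-z)^{-1}g(x)\,F(z)/\hat g(z)$, which is of bounded type.
Since $G(\cdot,x,x)$ is a Herglotz function,
$\Phi/F_0=G(z,x,x)/(\Psi F_0)$ is of Cartwright class. Change the system by
$T=F_0$ and use Theorem~\ref{thm:nkap}(i).

(ii) $\Rightarrow$ (iii) $\Rightarrow$ (i). The function $\Phi(\cdot,x)$ is
real, of exponential type, and has only real zeros. So $|\Phi(\I y,x)|$ is
nondecreasing in $|y|$, and $\Psi=G(z,x,x)/\Phi$ is moderate. Both
implications now follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Under Hypotheses~2 and 3 of \cite{stt}, the solution $\Phi$ used there is the
one in (ii) whenever $A$ is $n$-entire. Indeed, the proof above gives
$F_0\in\cD_n$. Transforming $f_{F_0}=\psi_{F_0}$ with
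\cite[Corollary~4.4]{stt}, we get
$F_0(\lam)=\sum_{k<n}F_0^{(k)}(z_0)(\lam-z_0)^k/k!$ for $\lam\in\sig(H)$.
Differentiation in $z_0$ gives $F_0^{(n)}=0$, so the zero-free function $F_0$
is constant.
\end{remark}

We turn to gauges that need not be localized at $a$.

\begin{theorem}\label{thm:global}
\begin{enumerate}[(i)]
\item Let $c\in(a,b)$ and $k\ge0$. Then $A_c$ is $\bn$-entire for some
$\bn\in\N^d$ with $|\bn|\le k+d$ if and only if there is a system, moderate
on $(c,b)$, with $M\in N^\infty_\kappa$ and $\kappa\le k$.
\item Let $H$ be bounded from below and $n\ge1$. Then $A_c$ is $n$-entire for
some $c<b$ if and only if there is a system, moderate on some interval
$(c,b)$, with $M\in N^\infty_\kappa$ and $\kappa\le d(n-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Given a gauge, change the system so that $e_j\in\assoc_{n_j}\cB_c$, and
apply Theorems~\ref{thm:key}(i) and \ref{thm:nkap}(i). Conversely, the
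polynomials of Theorem~\ref{thm:nkap}(ii) lie in $\assoc_{n_j}\cB_c$ by
Theorem~\ref{thm:key}(i).

(ii) By (i), it suffices to balance a gauge $F_j\in\assoc_{n_j}\cB_c$ with
$|\bn|\le dn$. If $n_i>n$ for some $i$, there is $j$ with $n_j<n$. Fix
$c'\in(c,b)$ and put
\[
s(z):=\Big(\frac{\sin\eps\sqrt z}{\eps\sqrt z}\Big)^{2n_i}.
\]
Since $\sig(H)$ is bounded below, $sF_i\in L^2_0$. For small $\eps$,
Lemma~\ref{lem:decay} shows that $\Psi(\cdot,x)sF_i$ is moderate for $x>c'$.
Hence $sF_i\in\cB_{c'}$. Replace $F_i$ and $F_j$ by
\[
F_j+\frac{1-s}{z}F_i\in\assoc_{n_i-1}\cB_{c'},\qquad
zF_j-sF_i\in\assoc_{n_j+1}\cB_{c'},
\]
respectively. The determinant is unchanged. After finitely many such steps
all degrees are at most $n$.
\end{proof}

The degrees of all gauges can be determined explicitly for the following
class of potentials.

\begin{hypothesis}\label{hyp:hardy}
We have $a=0$, $b<\infty$ and $\sup_{0<x<b}x\int_x^b|Q|<\infty$. There are
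$\delta,C>0$ such that
\[
\int_0^b\big(|f'|^2+f^*Qf\big)\ge\delta\norm{f'}^2-C\norm f^2,
\qquad f\in H_0^1(0,b),
\]
and $H$ is the operator of this form.
\end{hypothesis}

Integration by parts and Hardy's inequality give
\begin{equation}\label{eq:hardy}
\int_0^x|Q||f|^2\le4\Big(\sup_{t<x}t\int_t^x|Q|\Big)\int_0^x|f'|^2,
\qquad f(0)=0 .
\end{equation}
So the form is closed, Hypothesis~\ref{hyp:gen} holds, and $H$ has
$O(\sqrt\lam)$ eigenvalues below $\lam$. Write $K=K_b$, $x_m=2^{-m}$ and
$\omega(x)=|\det\Phi(0,x)|^{1/d}$.

\begin{lemma}\label{lem:est}
Assume Hypothesis~\ref{hyp:hardy}. After multiplying $\Phi$ by a zero-free
scalar entire function, there is $\eta>0$ with the following properties.
\begin{enumerate}[(i)]
\item For small $x$ and $|z|x^2\le\eta$, the matrix $\Phi(z,x)$ is invertible,
$|\det\Phi(z,x)|\asymp\omega(x)^d$, and
\[
|\Phi(z,t)\Phi(z,x)^{-1}|+x|\Phi'(z,x)\Phi(z,x)^{-1}|\le C,\qquad t\le x.
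\]
\item For large $m$ and $z\in\Omega_m:=\{\eta4^{m-1}<|z|\le\eta4^m\}$ we have
$|\Phi(z,x)\Phi(z,x_m)^{-1}|\le C\E^{b\sqrt{|z|}}$ for all $x$. If moreover
$z=k^2$ with $k>0$, then
\[
K(z)\asymp\Phi(z,x_m)^*\Phi(z,x_m)\asymp k^{-2}X(k)^*X(k),
\]
where $X(k):=\Phi'(k^2,b)+\I k\Phi(k^2,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x$ and $\eta$ are small, the form of $\tau-z$ is uniformly coercive
on $H^1_0(0,x)$ with the norm $\norm{f'}$. By \eqref{eq:hardy} and the
Lax--Milgram lemma, for $v\in\C^d$ there is a solution
$u\in tv/x+H_0^1(0,x)$ with $\norm{u'}^2\le C|v|^2/x$. It lies in the domain
of $H$ near $0$, so $\Phi(z,x)$ is invertible and
$u=\Phi(z,\cdot)\Phi(z,x)^{-1}v$. We get $|u|\le C|v|$, and the equation on
$(x/2,x)$ gives $|u'(x)|\le C|v|/x$. By the Schwarz lemma in $z$,
\[
\partial_x\log\frac{\det\Phi(z,x)}{\det\Phi(0,x)}
=\tr\big(\Phi'\Phi^{-1}(z,x)-\Phi'\Phi^{-1}(0,x)\big)=O(|z|x).
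\]
So the quotient of determinants tends to a zero-free entire function as
$x\to0$. Divide $\Phi$ by a $d$-th root of this function.

(ii) Here $\int_{x_m}^b|Q|\le C|k|$, where $k=\sqrt z$. By Gronwall's
inequality, for a solution $u$ the quantity $|u|+|u'|/|k|$ varies on
$[x_m,b]$ by at most a factor $C\E^{b|\im k|}$. Together with (i) this gives
all claims except the lower bound for $K$. That bound holds because on
$[b/2,b]$ the function $u$ is a solution of $-u''=k^2u$ up to a relative
error $O(1/k)$.
\end{proof}

By (i), $\Phi(z,t)\Phi(z,x)^{-1}$ has a uniformly bounded inverse for
$x/2\le t\le x$. In particular $\omega(t)\asymp\omega(x)$ there, and
$x^C\le\omega(x)\le C$ for small $x$. The flexibility of the case $d\ge2$
comes from the next lemma.

\begin{lemma}\label{lem:elem}
Let $D\in\mathrm{SL}_d(\C)$, $N\in\N$ and $C_0>0$. There is $C$ with the
following property. If $S(\zeta)$ is holomorphic for $|\zeta|\le1$, with
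$\det S=1$ and $|S|\le C_0$, then there is an entire $Y$ with $\det Y=1$ and
\begin{align*}
|Y(\zeta)-S(\zeta)|&\le C|\zeta|^N, &&|\zeta|\le1,\\
|Y(\zeta)-D|&\le C|\zeta|^{-N}\E^{C|\im\sqrt\zeta|}, &&|\zeta|\ge1 .
\end{align*}
\end{lemma}

\begin{proof}
Perform Gaussian elimination over $\C[\zeta]/(\zeta^N)$, choosing pivots of
largest modulus at $\zeta=0$. Modulo $\zeta^N$, this writes $D^{-1}S$ as a
product of a bounded number of matrices $I+t(\zeta)e_ie_j^*$, $i\ne j$, where
the polynomials $t$ have bounded coefficients. Let
$s(\zeta)=(\sin\sqrt\zeta/\sqrt\zeta)^{4N}$. Replace each $t$ by $ps$, where
$\deg p<N$ and $ps\equiv t$ modulo $\zeta^N$. Let $Y$ be $D$ times the new
product.
\end{proof}

\begin{theorem}\label{thm:det}
Assume Hypothesis~\ref{hyp:hardy}, and let $0<c\le b$ and $n_j\ge0$. Then
$A_c$ is $\bn$-entire if and only if, for small $\eps>0$,
\begin{equation}\label{eq:crit}
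\int_0^\eps\frac{x^{4|\bn|/d-2}}{|\det\Phi(0,x)|^{2/d}}\,dx<\infty .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Necessity.} We may take $c=b$. Let $T=(F_1,\dots,F_d)$ be as in
Lemma~\ref{lem:gauge}. By Hadamard's inequality,
\begin{equation}\label{eq:had}
|\det T|^2\le\det K\,\prod_jF_j^*K^{-1}F_j .
\end{equation}
The product is polynomially bounded by \eqref{eq:K}, and
$\det K\le C\exp(C\sqrt{|z|})$ by Lemma~\ref{lem:est}. So the zero-free
function $\det T$ is constant.

Extend $Q$ by zero to $(0,\infty)$ and let $H_\infty$ be the corresponding
operator. For $f\in L^2(0,b)$ and $z=k^2$ with $\re k,\im k>0$, put
$u=(H_\infty-z)^{-1}f$. Then $u(x)=u(b)\E^{\I k(x-b)}$ for $x>b$, whence
\begin{gather*}
\hat f(z)=\big((\Phi^\#)'(z,b)-\I k\Phi^\#(z,b)\big)u(b),\\
\im\inner fu=\im z\,\norm u^2\ge\re k\,|u(b)|^2 .
\end{gather*}
The integral of $\im\inner fu$ over a horizontal line is $\pi\norm f^2$. So
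Fatou's lemma gives
$\int_0^\infty2k^2|(X(k)^*)^{-1}\hat f(k^2)|^2dk\le\pi\norm f^2$. By
Lemma~\ref{lem:est}(ii), each function $k^{-4n_j}F_j^*K^{-1}F_j(k^2)$ is
integrable at infinity, and hence so is their geometric mean. By
\eqref{eq:had} this mean dominates a positive multiple of
$k^{-4|\bn|/d}\omega(1/k)^{-2}$. This is \eqref{eq:crit}.

\emph{Sufficiency.} We may take $c<b$. For large $m$ and $|z|\le\eta4^m$, put
\[
Z_m(z):=\frac{\Phi^\#(z,x_m)}{(\det\Phi^\#(z,x_m))^{1/d}},\qquad
S_m:=Z_{m+1}^{-1}Z_m,
\]
with any holomorphic branch of the root. The $S_m$ have determinant one and
are uniformly bounded. Let $D=\diag(4^{n_j-|\bn|/d})$. Let $\Lambda$ bound
$|D||D^{-1}|$ and all $|S_m||S_m^{-1}|$, and fix $N$ with $4^N\ge2\Lambda$.
Lemma~\ref{lem:elem}, applied to $S_m$ in the variable $\zeta=z/(\eta4^m)$,
gives entire functions $Y_m(z)$. For a large $m_0$ define
\[
T:=\lim_{r\to\infty}Z_rY_{r-1}\cdots Y_{m_0}.
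\]
To see that the limit exists, fix $m\ge m_0$ and $|z|\le\eta4^m$. Put
$\Pi_r=S_{r-1}\cdots S_m=Z_r^{-1}Z_m$ and $E_r=\Pi_r^{-1}Y_{r-1}\cdots Y_m$.
Then
\[
E_{r+1}=\Pi_r^{-1}(S_r^{-1}Y_r)\Pi_rE_r=\big(I+O(2^{m-r})\big)E_r .
\]
So $E_r$ converges uniformly to a limit $E$, bounded independently of $m$.
Thus $T$ is entire, $\det T=1$, and $Z_m^{-1}T=EY_{m-1}\cdots Y_{m_0}$.

Let $F_j$ be the columns of $T$. For positive $z\in\Omega_m$, the matrix
$Y_{m-1}\cdots Y_{m_0}D^{m_0-m}$ is the ordered product of the factors
\[
D^{m-1-i}(Y_iD^{-1})D^{i+1-m}=I+O(2^{i-m}),\qquad m_0\le i<m,
\]
and is therefore bounded. By Lemma~\ref{lem:est},
\[
F_j^*K^{-1}F_j\le C\omega(x_m)^{-2}4^{2m(n_j-|\bn|/d)}
\]
at such points. By \eqref{eq:K} we have $\rho(\{\lam\})\le K(\lam)^{-1}$, and
$\Omega_m$ contains $O(2^m)$ eigenvalues. Hence $F_j\in L^2_{n_j}$ provided
$\sum_mx_m^{4|\bn|/d-1}\omega(x_m)^{-2}<\infty$, and this is \eqref{eq:crit}.

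For arbitrary $z\in\Omega_m$ the bounds on the $Y_i$ give
\begin{equation}\label{eq:Tbound}
|Z_m(z)^{-1}T(z)|\le C|z|^C\exp\big(C2^{-m_0}\sqrt{|z|}\big),
\end{equation}
with $C$ independent of $m_0$. Since $\det(Z_m^{-1}T)=1$,
Lemma~\ref{lem:est} shows that $T^{-1}\Phi^\#(\cdot,x)$ has order at most
$1/2$. Therefore $\Psi T=G(z,x,x)(T^{-1}\Phi^\#)^{-1}$ is of bounded type in
both half-planes. Integration over $(x_{m+1},x_m)$ gives
$K_{c/2}(z)\ge C^{-1}x_m\omega(x_m)^2Z_mZ_m^*$. By \eqref{eq:K},
\eqref{eq:Tbound} and Lemma~\ref{lem:decay} for the pair $c/2<c$, the
function $\Psi(\I y,x)T(\I y)$ is bounded as $|y|\to\infty$ for each $x>c$,
once $C2^{-m_0}<\gamma$. Theorem~\ref{thm:key}(i) now gives
$F_j\in\assoc_{n_j}\cB_c$.
\end{proof}

For perturbed matrix Bessel operators both kinds of indices can be computed.

\begin{theorem}\label{thm:bessel}
Let $-\frac12<l_1\le\dots\le l_d$ and $b<\infty$. Suppose
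\[
Q(x)=\frac{\diag\big(l_j(l_j+1)\big)}{x^2}+V(x),\qquad V=V^*,\quad
x|V(x)|\in L^1(0,b),
\]
and let $H$ be the operator with form domain $H^1_0(0,b)$. Then
$\nu_j=\floor{\frac{l_j}2+\frac74}$, while for $0<c\le b$ the operator $A_c$
is $\bn$-entire if and only if
\[
|\bn|>\sum_{j=1}^d\Big(\frac{l_j}2+\frac34\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:hardy}, $V$ has relative form bound zero, so Hardy's inequality
gives Hypothesis~\ref{hyp:hardy}. Let $(\tau-z_0)^nf=0$ and put
$f_k=(\tau-z_0)^kf$. In the variable $t=-\log x$, the vector
$y=(x^{2k+1/2}f_k,\,x^{2k+3/2}f_k')_{0\le k<n}$ solves $\dot y=(-B+R(t))y$.
Here $R$ is integrable, and the constant matrix $B$ has the eigenvalues
\[
l_j+\tfrac32+2k,\qquad -l_j+\tfrac12+2k,\qquad 1\le j\le d,\quad 0\le k<n.
\]
The eigenvalue $0$ occurs at most once in the block of each $j$, so it is
semisimple. We use two classical facts on integrable perturbations
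\cite[Chapters~III and IV]{cop}. First, the solutions tending to zero decay
exponentially, and they form a space whose dimension is the number of
positive eigenvalues of $B$. Second, if $B$ is diagonalizable, each
eigenvector $v$ with eigenvalue $\beta$ gives a solution
$\E^{-\beta t}(v+o(1))$.

For $R=0$ a solution is determined by its component $x^{1/2}f$ on any
interval. By perturbation, for large $t$ the norm $|y(t)|$ is bounded by a
constant times the norm of this component in $L^2(t,t+1)$. So $f$ is square
integrable near $0$ if and only if $y\to0$. Counting positive eigenvalues and
comparing with \eqref{eq:count} gives the $\nu_j$.

For $n=1$ and $z_0=0$, the second fact gives solutions
$x^{l_j+1}(e_j+o(1))$ with derivatives $O(x^{l_j})$. They lie in the domain
of $H$ near $0$, so $|\det\Phi(0,x)|\asymp x^{\sum_j(l_j+1)}$. Now apply
Theorem~\ref{thm:det}.
\end{proof}

For example, if $Q=\diag(0,\frac3{4x^2})$, then $A$ is $1$-entire although
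$\bnu=(1,2)$, so $\Psi$ is not square integrable for any system. Finally, we
show that in general a nonlocalized gauge imposes no bound at all on the
partial indices.

\begin{theorem}\label{thm:example}
There is a smooth real diagonal $2\times2$ potential on a bounded interval
$(0,b]$, with $H\ge0$ satisfying Hypothesis~\ref{hyp:gen}, such that $A$ is
$0$-entire and $\nu_1=\nu_2=\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: two strings.} We use strings of entrance type; see \cite{kot}.
Let $w>0$ be smooth on $(-\infty,0]$, with $\int|t|w<\infty$,
$\int t^2w=\infty$ and $b:=\int\sqrt w<\infty$. Put
$P(t)=\int_{-\infty}^t(t-s)w(s)\,ds$. The solution of
\[
y(z,t)=1-z\int_{-\infty}^t(t-s)y(z,s)w(s)\,ds
\]
satisfies $|y-1|\le\E^{|z|P(t)}-1$. The substitution
$x=\int_{-\infty}^t\sqrt w$, $\phi=w^{1/4}y$ turns $-y''=zwy$ into a scalar
Schr\"odinger equation on $(0,b]$, with a smooth potential $q$, which is limit
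point at $0$. With a Dirichlet condition at $b$ the operator is positive, and
its inverse has trace $P(0)$. Its kernel function is $K(z)=\int|y|^2w$. Since
$P(-\infty)=0$ and regular transfer matrices have order $1/2$, we have
$K(z)\le C_\eps\E^{\eps|z|}$ for all $\eps>0$.

For $j\ge j_0$, with $j_0$ large, put
\[
E_j=2^{4^j},\qquad L_j=E_j^{\,j},\qquad m_j=(E_jL_j)^{-1}.
\]
The $j$-th block consists of $4j$ smooth bumps of mass $m_j$, centered at
$-2L_j,-3L_j,\dots,-(4j+1)L_j$. Their width is less than $1$ and is fixed in
Step~3. Let $w_1$ be $\E^t$ plus the odd blocks, and $w_2$ be $\E^t$ plus the
even blocks. Add a bump in $(-1,0)$ to one of them so that both give the same
$b$. The integral conditions above then hold.

\emph{Step 2: both indices are infinite.} If one is finite, some $\cD_n$ of
that string contains a zero-free function. By \eqref{eq:K} it has exponential
type zero, so it is constant and $1\in L^2_n$. Take a block $j$ of this
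string. Let $f=1$ up to the right end of its leftmost bump, and let $f$ then
decrease linearly to $0$ over a length $L_j/2$. Then $\int f^2w\ge m_j$ and
$\int f'^2=2E_jm_j$, so $f$ has spectral mass at least $m_j/2$ in $[0,4E_j]$.
The support of $f$ has mass at most $2m_j$, and $P\le1/E_j$ on it. Hence
$|\hat f|\le2\E^4m_j$ on $[0,4E_j]$, and
$\rho([0,4E_j])\ge E_j^{j+1}/(8\E^8)$. As $j$ is arbitrarily large, this
contradicts $1\in L^2_n$.

\emph{Step 3: the product of the kernels is large.} Let
$E_j^2/2\le|z|\le2E_{j+1}^2$. The blocks with numbers at least $j+2$, and the
term $\E^t$ on $t\le-L_j$, contribute $o(1/|z|)$ to $\int|t|w$. So, if the
bumps are narrow enough, $|y|\ge\frac12$ on the leftmost bump of block $j+1$.
The string containing that block thus has
\[
K(z)\ge m_{j+1}/4\ge(2|z|)^{-2j-4}/4 .
\]
In the other string, the vector $(y,L_jy')$ is close to $(1,0)$ when it
reaches block $j$. Put $\zeta=z/E_j$, so that $|\zeta|^2\ge|z|/2$. For narrow
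enough bumps, passing one bump and the following gap multiplies this vector
by a matrix within distance $1$ of
\[
\begin{pmatrix}1-\zeta&1\\-\zeta&1\end{pmatrix},
\]
uniformly on our compact range of $z$. Such a step preserves the inequality
$|L_jy'|\le2|y|$ and multiplies $|y|$ by at least $|\zeta|/2$. On the last
bump, then, $|y|\ge\frac14(|\zeta|/2)^{4j-1}$, and this string has
\[
K(z)\ge\tfrac1{16}m_j(|z|/8)^{4j-1}
\ge\tfrac1{16}(2|z|)^{-(j+1)/2}(|z|/8)^{4j-1}.
\]
It follows that, for each $s\in[0,1]$, the product $K_1(z)K_2(z-s)$ grows
faster than any power of $|z|$.

The reciprocals of the eigenvalues $\lam$ of the first string and $\lam'$ of
the second are summable. So, by a measure estimate, there are $\delta>0$ and
$s\in[0,1]$ with $|\lam-\lam'-s|\ge\delta/(\lam\lam')$ for all such pairs.
Take $Q=\diag(q_1,q_2+s)$. By Step~2, $\nu_1=\nu_2=\infty$.

\emph{Step 4: an entire gauge.} From now on $\phi_i$, $K_i$, the spectrum
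$\sig_i$ and the de Branges space $\cB^{(i)}$ refer to the $i$-th entry of
$Q$. Put $h_i(z)=\phi_i(z,b)$. A normalized eigenfunction has the transform
$\beta_\lam h_i(z)/(z-\lam)$ with a constant $\beta_\lam$. Thus
$K_i=|h_i|^2\sum_\lam|\beta_\lam|^2/|z-\lam|^2$ and
$\sum_\lam|\beta_\lam/\lam|^2<\infty$. Consequently
\begin{equation}\label{eq:Kh}
K_i(z)^{1/2}\le C|h_i(z)|\Big(1+\frac{|z|}{\dist(z,\sig_i)}\Big),
\end{equation}
and for $\lam\in\sig_i$,
\[
K_i(\lam)^{1/2}\le C\lam|h_i'(\lam)|,\qquad
\Big\lVert\frac{h_i}{z-\lam}\Big\rVert_{\cB^{(i)}}
=\frac{|h_i'(\lam)|}{K_i(\lam)^{1/2}} .
\]
Let $g_i=h_i/(z-\min\sig_i)\in\cB^{(i)}$ and $g=g_1g_2$. The zeros $\lam$ of
$g$ are simple; put $c_\lam=1/g'(\lam)$. By Step~3 and these estimates,
$c_\lam$ decays faster than any power of $\lam$. So does the norm of
$c_\lam g_i/(z-\lam)$ in $\cB^{(i)}$, where $g_i(\lam)=0$. Hence
\[
F_i:=g_i\sum_{g_i(\lam)=0}\frac{c_\lam}{z-\lam}\in\cB^{(i)} .
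\]
By \eqref{eq:Kh}, the entire function $1/g-\sum_\lam c_\lam/(z-\lam)$ is
bounded by $C(1+|z|)^{-1}(1+|\im z|^{-1})^2$. Averaging the logarithm of its
modulus over unit discs shows that it tends to zero at infinity, so it
vanishes. This means
\[
\det\begin{pmatrix}F_1&g_1\\-F_2&g_2\end{pmatrix}=1 .
\]
Both columns lie in $\cB_b=\cB^{(1)}\oplus\cB^{(2)}$, so $A$ is $0$-entire by
Lemma~\ref{lem:gauge}.
\end{proof}

\end{document}
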